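\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincorollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lambdahat}{\hat{\lambda}}
\newcommand{\omegahat}{\hat{\omega}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}

\begin{document}

\title[Density of two exponents of approximation]
{On the density of the uniform exponents attached to a real number
and its square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omegahat_2(\xi)$ be the uniform exponent of approximation of a
real number $\xi$ by integer polynomials of degree at most $2$, and
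let $\lambdahat_2(\xi)$ be the uniform exponent of simultaneous
rational approximation to $\xi$ and $\xi^2$. D.~Roy proved that their
values at numbers with $[\bQ(\xi):\bQ]>2$ are dense in
$[2,(3+\sqrt5)/2]$ and in $[1/2,(\sqrt5-1)/2]$ respectively. We give
a short proof of this theorem. It uses continued fractions with a
constant partial numerator, and draws both the upper and the lower
bound for $\omegahat_2$ from the fact that two consecutive Fibonacci
words commute up to their last two letters. As in Roy's work,
Jarn\'{\i}k's identity transfers the result to $\lambdahat_2$.
\end{abstract}

\maketitle

\section{Introduction}

For $\xi\in\bR$ and $X\ge 1$, consider the two systems of inequalities
\begin{gather}
 \label{sys:lambda}
 |x_0|\le X,\qquad
 \max\{|x_0\xi-x_1|,\,|x_0\xi^2-x_2|\}\le X^{-\lambda},\\
 \label{sys:omega}
 \max\{|x_1|,\,|x_2|\}\le X,\qquad
 |x_0+x_1\xi+x_2\xi^2|\le X^{-\omega}.
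\end{gather}
The exponent $\lambdahat_2(\xi)$ of Y.~Bugeaud and M.~Laurent
\cite{BL} is the supremum of those $\lambda$ for which
\eqref{sys:lambda} can be solved in $\bZ^3\setminus\{0\}$ for every
large $X$. The exponent $\omegahat_2(\xi)$ is obtained in the same way
from \eqref{sys:omega}.

Put $\gamma=(1+\sqrt5)/2$. Every real number $\xi$ with
$[\bQ(\xi):\bQ]>2$ satisfies
\begin{equation}
 \label{classical}
 \omegahat_2(\xi)\ge 2,\qquad
 \lambdahat_2(\xi)\le\frac1\gamma
 \et
 \lambdahat_2(\xi)=1-\frac{1}{\omegahat_2(\xi)}.
\end{equation}
The first relation comes from Dirichlet's box principle, the second is
due to H.~Davenport and W.~M.~Schmidt (Theorem 1a of \cite{DSb}), and
the third to V.~Jarn\'{\i}k (Theorem 1 of \cite{Ja}). Together they
place the point $(\lambdahat_2(\xi),\omegahat_2(\xi))$ on the arc
\[
 \cC=\{(1-1/\omega,\ \omega)\,;\ 2\le\omega\le\gamma^2\}.
\]
D.~Roy found that Fibonacci continued fractions reach the upper end of
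this arc \cite{Ra}, and Bugeaud and Laurent obtained further points of
it from Sturmian continued fractions \cite{BL}. Our purpose is to give
a simpler proof of the following result, the main theorem of
\cite{Rb}.

\begin{maintheorem}[Roy]
The set
$\{(\lambdahat_2(\xi),\omegahat_2(\xi))\,;\ \xi\in\bR,\
[\bQ(\xi):\bQ]>2\}$ is a dense subset of $\cC$.
\end{maintheorem}

Real algebraic numbers of degree at least $3$ contribute only the
point $(1/2,2)$, by Schmidt's subspace theorem (Chapter VI of
\cite{Sc}). Discarding them, we obtain the following.

\begin{maincorollary}
The values of $\lambdahat_2$ and of $\omegahat_2$ at transcendental
real numbers are dense in $[1/2,1/\gamma]$ and in $[2,\gamma^2]$
respectively.
\end{maincorollary}

From \cite{Rb} we keep the idea of using integer matrices with
$\uw_{i+2}=\uw_{i+1}\uw_i$, triangular modulo a prime, and of
adjusting the exponent through the size of their determinants. Such a
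recurrence is in fact forced when $\omegahat_2(\xi)$ is close to
$\gamma^2$ (see \S1 of \cite{Pb}). Roy turns the $\uw_i$ into
symmetric matrices, obtains $(1,\xi,\xi^2)$ as the projective limit of
these, and uses their vector products as approximating polynomials.
This requires recurrence formulas, bounds on contents and growth
estimates for three interlocking sequences. A.~Po\"els \cite{Pa,Pb}
recovers the theorem within a theory of Sturmian sequences of
matrices. His work determines several other exponents as well, and
relies on the symmetric matrices together with parametric geometry of
numbers.

The proof below involves no symmetric matrices, no simultaneous
approximations and no recurrence for traces or polynomials. We work
only with the polynomial $P_i$ whose roots are the fixed points of
$\uw_i$, and with one identity, \eqref{swap}, which says that
$\uw_{i+1}\uw_i$ and $\uw_i\uw_{i+1}$ differ only in the order of
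their last two factors. Read modulo primes, it shows that $P_i$ and
$P_{i+1}$ generate all integer points of their plane
(\S\ref{sec:matrices}). Read on the interval $[0,1]$, it gives the
size of $P_i(\xi)$ (\S\ref{sec:number}). By the lemma of
\S\ref{sec:formula}, this suffices to locate $\omegahat_2(\xi)$. All
growth estimates come from counting factors.

Several of these tools are borrowed. The identity \eqref{swap} is a
classical property of Fibonacci words. It is applied to ordinary
continued fractions and their periodic approximations in \cite{ADQZ}
and in \S\S5--6 of \cite{BL}. For general matrices, the polynomials
$P_i$ and the commutator of $\uw_i$ and $\uw_{i+1}$ both occur in
\cite{Pb}. The vanishing determinant of \S\ref{sec:formula} is a
standard device (compare with \cite{DSa}), and Proposition 7.1 of
\cite{Rb} also proceeds by confining a competing polynomial to the
plane of two consecutive approximations. No result of these papers is
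assumed: the theorem will be deduced from \eqref{classical} and
Proposition \ref{prop:density}, which is proved from first principles.

\section{Notation and a formula for the exponent}
\label{sec:formula}

Let $E$ be the group of polynomials of $\bZ[T]$ of degree at most $2$,
and let $\|P\|$ denote the largest absolute value of the coefficients
of a polynomial $P$. When $\omega\ge0$, the system \eqref{sys:omega}
implies $|x_0|\le(1+|\xi|+\xi^2)X$. Hence $\omegahat_2(\xi)$ is also
the supremum of those $\omega$ such that, for every large $X$, some
non-zero $P\in E$ has $\|P\|\le X$ and $|P(\xi)|\le X^{-\omega}$.

\begin{lemma}
 \label{lemma:formula}
Let $\xi\in\bR$, let $(P_i)_{i\ge1}$ be a sequence in $E$, and put
$H_i=\|P_i\|$ and $L_i=|P_i(\xi)|$. Suppose that, for all large $i$,
\begin{itemize}
 \item[(a)] $P_i$ and $P_{i+1}$ are linearly independent modulo every
   prime,
 \item[(b)] $2H_i\le H_{i+1}$, \ $0<2L_{i+1}\le L_i$ \ and \
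   $6H_{i+1}^2L_i<1$.
\end{itemize}
Then $[\bQ(\xi):\bQ]>2$ and
\[
 \omegahat_2(\xi)=\liminf_{i\to\infty}\frac{\log(1/L_i)}{\log H_{i+1}}.
\]
\end{lemma}

\begin{proof}
We claim that, for large $i$, no non-zero $P\in E$ satisfies
\begin{equation}
 \label{box}
 \|P\|<H_{i+1}/2 \et |P(\xi)|<L_i/2.
\end{equation}
Suppose that $P$ does. The determinant of the coefficients of $P$,
$P_i$, $P_{i+1}$ is an integer, and it is unchanged when the constant
coefficients are replaced by the values at $\xi$. Its absolute value
is thus at most $6H_{i+1}^2L_i<1$, so it vanishes. Therefore
$mP=rP_i+sP_{i+1}$ for some integers $m,r,s$ with $\gcd(m,r,s)=1$. By
(a), a prime dividing $m$ would divide $r$ and $s$, so $m=\pm1$. As
$P\neq0$, we have $\max\{|r|,|s|\}\ge1$, and (b) gives
\begin{align*}
 \|P\|&\ge|s|\,(H_{i+1}-H_i)\ge H_{i+1}/2 &&\text{if } |s|\ge|r|,\\
 |P(\xi)|&\ge|r|\,(L_i-L_{i+1})\ge L_i/2 &&\text{if } |r|\ge|s|.
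\end{align*}
Both cases contradict \eqref{box}, and the claim is proved.

Since $H_i\to\infty$ and $L_i>0$, the claim shows that no non-zero
element of $E$ vanishes at $\xi$, that is, $[\bQ(\xi):\bQ]>2$. Let
$\theta$ be the lower limit in the statement; by (b) we have
$\theta\ge2$. If $\omega<\omegahat_2(\xi)$, then taking $X=H_{i+1}/3$
and using the claim, we get $L_i/2\le(H_{i+1}/3)^{-\omega}$ for all
large $i$, whence $\omega\le\theta$. Conversely, let
$0<\omega<\theta$. Every large $X$ satisfies $H_i\le X<H_{i+1}$ for
some large $i$, and then $L_i\le H_{i+1}^{-\omega}\le X^{-\omega}$.
Thus $\omega\le\omegahat_2(\xi)$.
\end{proof}

\section{A Fibonacci sequence of integer matrices}
\label{sec:matrices}

In this section and the next, $a$ and $b$ are fixed integers with
\begin{equation}
 \label{ab}
 1\le a<b \et \gcd(a,\,b(b+1))=1.
\end{equation}
We set
\[
 A=\begin{pmatrix}0&a\\1&b\end{pmatrix},\quad
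 B=\begin{pmatrix}0&a\\1&b+1\end{pmatrix},
 \quad\text{so that}\quad
 AB-BA=\begin{pmatrix}0&a\\-1&0\end{pmatrix},
\]
and we define $\uw_1=B$, $\uw_2=A$ and $\uw_{i+2}=\uw_{i+1}\uw_i$ for
$i\ge1$. Then $\uw_i$ is a product of $F_i$ factors $A$ or $B$, where
$F_1=F_2=1$ and $F_{i+2}=F_{i+1}+F_i$. Similarly,
$\uu_i=\uw_i\uw_{i-1}\cdots\uw_2$ is a product of $F_{i+2}-2$ such
factors, $\uu_1$ being the identity matrix. For each $i\ge1$, we have
\begin{equation}
 \label{swap}
 \{\uw_{i+1}\uw_i,\ \uw_i\uw_{i+1}\}=\{\uu_iAB,\ \uu_iBA\}.
\end{equation}
Indeed, this is clear for $i=1$, and it follows for $i\ge2$ by
induction because $\uw_{i+1}\uw_i=\uw_i(\uw_{i-1}\uw_i)$ and
$\uw_i\uw_{i+1}=\uw_i(\uw_i\uw_{i-1})$.

To a $2\times2$ matrix $\uw=(w_{jk})$ we attach the polynomial
\[
 P_\uw(T)=w_{21}T^2+(w_{22}-w_{11})T-w_{12},
\]
and from now on we write $P_i=P_{\uw_i}$.

\begin{lemma}
 \label{lemma:primes}
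For each $i\ge1$, the polynomials $P_i$ and $P_{i+1}$ are linearly
independent modulo every prime $p$.
\end{lemma}

\begin{proof}
Over any field, the map $\uw\mapsto P_\uw$ is linear and its kernel
consists of the scalar matrices. So, if $P_i$ and $P_{i+1}$ are
dependent modulo $p$, some non-trivial linear combination of $\uw_i$
and $\uw_{i+1}$ over $\bZ/p\bZ$ is scalar, and these two matrices
commute modulo $p$. By \eqref{swap}, we get $\uu_i(AB-BA)\equiv0$, so
the second column of $\uu_i$ is zero modulo $p$. Then $p$ divides
$\det(\uu_i)$, which is a power of $-a$, and thus $p$ divides $a$. It
follows that $A$ and $B$ are lower triangular modulo $p$, and that the
lower right entry of $\uu_i$ is congruent to a product of factors $b$
or $b+1$. By \eqref{ab}, this entry is non-zero modulo $p$, a
contradiction.
\end{proof}

\section{Construction of a continued fraction}
\label{sec:number}

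We let matrices act as homographies, writing
\[
 \uw(x)=\frac{w_{11}x+w_{12}}{D_\uw(x)}
 \quad\text{where}\quad D_\uw(x)=w_{21}x+w_{22}.
\]
With this notation, we have
\begin{equation}
 \label{fixed}
 P_\uw(x)=D_\uw(x)\,\bigl(x-\uw(x)\bigr).
\end{equation}
Put $J=[0,1]$ and $c=b+2$. The maps $A(x)=a/(b+x)$ and
$B(x)=a/(b+1+x)$ send $J$ into $(0,a/b]\subset(0,1)$. If $\uw$ is a
product of $n$ factors $A$ or $B$, then for all $x,y\in J$ we have
\begin{gather}
 \label{denominator}
 b^n\le D_\uw(x)\le c^n,\\
 \label{contraction}
 (a/c^2)^n\,|x-y|\le|\uw(x)-\uw(y)|\le(a/b^2)^n\,|x-y|.
\end{gather}
Both estimates are immediate for $n=1$. The first extends to all $n$
because $D_{\uv\uw}(x)=D_\uv(\uw(x))D_\uw(x)$, and the second by
composition.

For $i\ge2$, we have
$\uw_{i+1}(J)=\uw_i(\uw_{i-1}(J))\subset\uw_i(J)$. By
\eqref{contraction}, these nested compact intervals have exactly one
common point, which we call $\xi$. In other words,
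\[
 \xi=\cfrac{a}{b+\cfrac{a}{(b+1)+\cfrac{a}{b+\cfrac{a}{b+\cdots}}}}
\]
where the partial denominators spell the Fibonacci word on
$\{b,b+1\}$. In the next statement and its proof, the constants
implied by $\ll$ depend only on $a$ and $b$.

\begin{proposition}
 \label{prop:sizes}
The numbers $H_i=\|P_i\|$ and $L_i=|P_i(\xi)|$ satisfy
\[
 b^{F_i}\ll H_i\ll c^{F_i}
 \et
 b^{F_i}(a/c^2)^{F_{i+2}}\ll L_i\ll c^{F_i}(a/b^2)^{F_{i+2}}.
\]
\end{proposition}

\begin{proof}
By \eqref{fixed} and \eqref{denominator}, we have
$|P_i(x)|\le c^{F_i}$ for each $x\in J$, while
$P_i(1)\ge(1-a/b)\,b^{F_i}$. This gives the bounds for $H_i$, since
$\|P\|$ and $\max_J|P|$ are equivalent norms on the space of real
polynomials of degree at most $2$.

As $\xi$ belongs to both $\uw_{i+2}(J)$ and $\uw_{i+1}(J)$, we have
\[
 \xi\in\uw_{i+1}\uw_i(J) \et \uw_i(\xi)\in\uw_i\uw_{i+1}(J).
\]
By \eqref{swap}, these two numbers are therefore, in some order,
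$\uu_i(x)$ and $\uu_i(y)$ with $x\in AB(J)$ and $y\in BA(J)$. The
compact sets $AB(J)\subset A((0,1))$ and $BA(J)\subset B((0,1))$ lie
strictly on opposite sides of $a/(b+1)$, and so $1\ll|x-y|\le1$.
Applying \eqref{contraction} to $\uu_i$, we obtain
\[
 (a/c^2)^{F_{i+2}}\ll|\xi-\uw_i(\xi)|\ll(a/b^2)^{F_{i+2}}.
\]
The bounds for $L_i$ now follow from \eqref{fixed} and
\eqref{denominator}.
\end{proof}

\section{Density of the exponents}
\label{sec:density}

It remains to choose $a$ and $b$. Since $\epsilon$ may be taken
arbitrarily small, the next result shows that the values of
$\omegahat_2$ at numbers with $[\bQ(\xi):\bQ]>2$ come arbitrarily
close to every point of $[2,\gamma^2]$. In view of \eqref{classical},
this proves the theorem of \S1.

\begin{proposition}
 \label{prop:density}
Let $2<\omega<\gamma^2$ and $0<\epsilon<(\omega-2)/4$. There is a real
number $\xi$ with $[\bQ(\xi):\bQ]>2$ and
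\[
 \frac{\omega-\epsilon}{1+\epsilon}\le\omegahat_2(\xi)
 \le\frac{\omega+\epsilon}{1-\epsilon}.
\]
\end{proposition}

\begin{proof}
Write $\omega=\gamma^2-t\gamma$, so that $0<t<1$. For an integer
$k\ge1$, take
\[
 a=3^{\lfloor tk\rfloor} \et b=3^k+1.
\]
These integers satisfy \eqref{ab}. Let $\xi$, $H_i$ and $L_i$ be as in
\S\ref{sec:number}, and put $X_i=b^{F_i}$, $\alpha=\log a/\log b$ and
$\beta=\log(b+2)/\log b$. Since $F_{i+1}/F_i\to\gamma$, Proposition
\ref{prop:sizes} gives, for fixed $k$ and $i\to\infty$,
\begin{gather*}
 1+o(1)\le\frac{\log H_i}{\log X_i}\le\beta+o(1),\\
 (2-\alpha)\gamma-\frac{\beta}{\gamma}+o(1)
 \le\frac{\log(1/L_i)}{\log X_{i+1}}
 \le(2\beta-\alpha)\gamma-\frac1\gamma+o(1).
\end{gather*}
As $k\to\infty$, we have $\alpha\to t$ and $\beta\to1$, so both main
terms in the second line tend to
$(2-t)\gamma-1/\gamma=\gamma^2-t\gamma=\omega$. We may thus fix $k$ so
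that, for all large $i$,
\begin{equation}
 \label{final}
 X_i^{1-\epsilon}\le H_i\le X_i^{1+\epsilon}
 \et
 X_{i+1}^{-\omega-\epsilon}\le L_i\le X_{i+1}^{-\omega+\epsilon}.
\end{equation}
In particular $L_i>0$. As $X_{i+1}\ge X_i^{3/2}$ for $i\ge2$, we
deduce that
\[
 \frac{H_i}{H_{i+1}}\le X_i^{(5\epsilon-1)/2},\qquad
 \frac{L_{i+1}}{L_i}\le X_{i+1}^{(5\epsilon-\omega)/2},\qquad
 H_{i+1}^2L_i\le X_{i+1}^{2+3\epsilon-\omega}
\]
for all large $i$. The three exponents are negative because
$\epsilon<(\omega-2)/4<1/5$, so these three quantities tend to $0$.
Hence condition (b) of Lemma \ref{lemma:formula} is fulfilled, while
condition (a) is Lemma \ref{lemma:primes}. Therefore
$[\bQ(\xi):\bQ]>2$, and substituting \eqref{final} in the formula of
Lemma \ref{lemma:formula} yields the stated bounds for
$\omegahat_2(\xi)$.
\end{proof}

\end{document}
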